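\documentclass[11pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mc}{\mathcal}
\newcommand{\cH}{\mathsf H}
\newcommand{\cV}{\mathsf V}

\begin{document}

\title{Undecidability of periodic points for random substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm can decide whether the subshift of a primitive random substitution contains a periodic point.
This holds already for compatible random substitutions of constant length on two letters, whose inflation words are obtained by inserting cycles into the edges of a graph with three vertices.
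We also locate the difficulty within this class: the problem is undecidable when the second eigenvalue of the substitution matrix is $1$ or $-1$, and has an elementary answer in every other case.
\end{abstract}

\maketitle

\section{Introduction}\label{SEC:intro}

Random substitutions entered the study of aperiodic order through the work of Godr\`eche and Luck \cite{GL}, and are known in formal language theory as $0L$-systems.
Each letter is given a finite set of possible images, and an image is chosen separately at every occurrence of the letter.
The associated subshifts, called \emph{RS-subshifts}, were studied systematically by Rust and Spindeler \cite{RS}.
They form a remarkably varied class.
It contains every primitive deterministic substitution subshift and, by a theorem of Gohlke, Rust and Spindeler \cite{GRS}, every topologically transitive shift of finite type up to conjugacy.

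Periodic points give a first division of this class.
In a primitive RS-subshift they are either dense or altogether absent \cite{RS}, and one would like to tell from the substitution which alternative holds.
For deterministic substitutions, periodicity is decidable by classical results of Harju and Linna \cite{HL} and Pansiot \cite{P}; see \cite{BPR} for a general treatment.
For random substitutions, the closest earlier work is that of Rust \cite{R}.
He found necessary conditions for the existence of periodic points when the substitution is primitive and compatible, a stronger criterion when it also has constant length and disjoint images, and a method for enumerating the periodic points of any given period.
Whether there is a procedure that settles the existence of periodic points has, to our knowledge, remained open.
Undecidability results for $0L$-systems, such as Blattner's theorem on equality of languages \cite{Bl}, do not address this question.

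The main result of this article is that there is no such procedure.
This remains so under all of the hypotheses just mentioned, and on an alphabet of only two letters.
In particular, no computable function of the substitution bounds the smallest period that occurs.
Thus primitive RS-subshifts, although one-dimensional, behave in this respect like two-dimensional shifts of finite type, for which the existence of periodic points was shown to be undecidable by Gurevich and Koryakov \cite{GK}.

Our substitutions resemble the \emph{cycle-substitutions} of \cite{GRS}.
There, a substitution acts on paths in a graph by inserting cycles, so that the junctions between letters are left undisturbed.
Allowing all simple cycles produces the whole shift of finite type.
We instead allow only a prescribed set of cycles, all of one length.
Because junctions are undisturbed, undoing the substitution on a periodic path simply keeps every $\ell$-th vertex, where $\ell$ is the length of the substitution.
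A periodic point then amounts to a periodic binary sequence which obeys the same local rules along all arithmetic progressions with differences $1,\ell,\ell^2,\ldots$.
We show that such rules can single out two of these differences, and can make them serve as the two directions of a planar tiling.
As in proofs for the periodic domino problem \cite{GK,J}, we use a background pattern that cannot be periodic unless it has a defect.
The maps $i\mapsto i+1$ and $i\mapsto \ell i$ generate a Baumslag--Solitar group, so our intermediate problem is also a relative of the tiling problems of Aubrun and Kari \cite{AK}, though we do not use their construction.

We proceed as follows.
In Section \ref{SEC:pictures}, we recall the undecidable problem on which the proof rests.
In Section \ref{SEC:decimations}, we translate it into a problem about arithmetic subsequences of periodic sequences.
Section \ref{SEC:rs} introduces RS-subshifts and describes their periodic points in the constant length case.
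Section \ref{SEC:main} contains the main theorem, together with an example and some consequences.
We finish in Section \ref{SEC:eigenvalues} with an eigenvalue criterion, which shows that the substitution matrices used in the proof could not have been much different.

\section{Pictures}\label{SEC:pictures}

Let $\Sigma$ be a finite alphabet and let $\#\notin\Sigma$ be a blank symbol.
Intervals are always intervals of integers, unless the context makes clear that they are real.
A \emph{tile} is a $2\times 2$ array with entries in $\Sigma\cup\{\#\}$.
The tiles of a map $F\colon\Z^2\to\Sigma\cup\{\#\}$ are the arrays
\[
\begin{pmatrix}F(x,y)&F(x+1,y)\\ F(x,y+1)&F(x+1,y+1)\end{pmatrix},\qquad (x,y)\in\Z^2.
\]

\begin{definition}
A tile is \emph{rectangular} if the positions of its non-blank entries form a (possibly empty) product set.
It is a \emph{corner} if its only non-blank entry is the lower right one.
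A \emph{tile set} is a set $\mc T$ of rectangular tiles which contains the entirely blank tile.
A \emph{picture} is a map $\phi\colon[1,R]\times[1,S]\to\Sigma$ with $R,S\geq 1$.
We say that $\mc T$ \emph{admits} $\phi$ if, after extending $\phi$ to $\Z^2$ by blanks, all of its tiles belong to $\mc T$.
\end{definition}

\begin{theorem}[\cite{GR}]\label{THM:pictures}
There is no algorithm which decides whether a given tile set admits a picture.
\end{theorem}

\begin{remark}
This is the undecidability of the emptiness problem for local picture languages.
It is usually stated for their letter-to-letter images, the recognisable picture languages, which is equivalent.
In the usual definition, pictures have a blank border of width one and the set of tiles is arbitrary.
Discarding the non-rectangular tiles and adding the blank tile does not change which pictures are admitted.
\end{remark}

We will only have access to periodic configurations, so the following observation is needed.

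\begin{lemma}\label{LEM:rectangle}
Let $F\colon\Z^2\to\Sigma\cup\{\#\}$ be periodic in both coordinates, and suppose that all tiles of $F$ belong to the tile set $\mc T$.
If one of them is a corner, then $\mc T$ admits a picture.
\end{lemma}
\begin{proof}
We may assume that the corner is at $(0,0)$.
Let $R$ and $S$ be maximal such that $F$ is non-blank on $[1,R]\times\{1\}$ and on $\{1\}\times[1,S]$.
Both are finite, by periodicity and because $F(0,1)=F(1,0)=\#$.

If $F(x,0)$ is blank and $F(x,1)$ is not, then $F(x+1,0)$ is blank, since tiles are rectangular.
So $F$ is blank on $[0,R+1]\times\{0\}$, and likewise on $\{0\}\times[0,S+1]$.
If $F(x,y)$ is non-blank, then $F(x+1,y+1)$ is non-blank exactly when both $F(x+1,y)$ and $F(x,y+1)$ are.
By induction on $x+y$, the non-blank positions in $[0,R+1]\times[0,S+1]$ are precisely those of $[1,R]\times[1,S]$.
The restriction of $F$ to this rectangle is therefore admitted by $\mc T$.
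\end{proof}

\section{Decimations}\label{SEC:decimations}

\subsection{Rows of a periodic sequence}
Throughout this section, $w\geq 3$ is an integer and $\ell=2w-1$.
The \emph{complement} of a binary word or sequence is obtained by exchanging $0$ and $1$.

\begin{definition}
A \emph{row of level} $k\geq 0$ of $g\in\{0,1\}^{\Z}$ is a sequence of the form $(g(i+j\ell^k))_{j\in\Z}$, where $i\in\Z$.
Let $\mc W\subseteq\{0,1\}^w$.
We call $g$ a \emph{solution} of $\mc W$ if $g$ has a period coprime to $\ell$ and every subword of length $w$ of every row of $g$ belongs to $\mc W$.
We call $\mc W$ \emph{admissible} if it is non-empty, is closed under taking complements, and none of its words has a constant subword of length $w-1$.
\end{definition}

Note that, for a solution, all rows of the same level are shifts of one another.
Our goal in this section is the following result.

\begin{prop}\label{PROP:decimation}
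From a tile set $\mc T$, one can compute a power $\ell=2w-1$ of $3$ and an admissible set $\mc W\subseteq\{0,1\}^w$ such that $\mc W$ has a solution if and only if $\mc T$ admits a picture.
\end{prop}

Two simple lemmas are required.
The first provides the background pattern, which is a periodic version of the well-known Mephisto waltz sequence.
Call a word of length five \emph{regular} if it is a subword of a concatenation of the words $001$ and $110$.

\begin{lemma}\label{LEM:background}
\leavevmode
\begin{enumerate}
\item If all subwords of length five of a binary sequence are regular, then every period of the sequence is divisible by $3$.
\item Let $P=3^N-1$ with $N\geq 2$.
For $m\in\Z$, let $\mu(m)\in\{0,1\}$ be the parity of the number of digits $2$ in the ternary expansion of the residue of $m$ in $[0,P-1]$.
Then $\mu(3m)=\mu(m)$ for all $m$.
If $\mu(m)\cdots\mu(m+4)$ is not regular, then $P$ divides $m+j$ for some $j\in[1,4]$.
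\end{enumerate}
\end{lemma}
\begin{proof}
In each of $001$ and $110$, the first pair of adjacent letters agree and the second pair differ.
A word of length four contains three adjacent pairs, one at each position modulo $3$.
If it had two different divisions into triples, one of these pairs would be a first pair in one division and a second pair in the other, which is absurd.
So the divisions of consecutive regular subwords are unique and agree on their overlap.
The sequence in (1) therefore has a unique division into triples, and this division is preserved by every period.

For (2), multiplication by $3$ modulo $P$ permutes the $N$ ternary digits cyclically.
Also, on $[0,P-1]$ the word given by $\mu$ is a prefix of a concatenation of $001$ and $110$.
\end{proof}

The second lemma says that a non-constant periodic sequence cannot vary slowly at all levels.

\begin{lemma}\label{LEM:growth}
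Let $f\in\{0,1\}^{\Z}$ be non-constant with a period $p$ coprime to $\ell$.
Then some row of $f$ has a maximal constant subword of length less than $\ell$.
\end{lemma}
\begin{proof}
Let $T_k$ be the number of $m\in\Z/p\Z$ with $f(m)\neq f(m+\ell^k)$.
If the conclusion fails, then a row changes value at most once in any $\ell$ consecutive steps.
So $f(m)\neq f(m+\ell^{k+1})$ holds exactly when one of the $\ell$ intermediate steps of size $\ell^k$ is a change.
Summing over $m$ gives $T_{k+1}=\ell T_k$ for all $k$.
This is impossible, because $T_0\geq 1$ and $T_k\leq p$.
\end{proof}

\subsection{The set of allowed words}
The plan is to interleave four kinds of data: a background, two clocks and a picture.
The background must have a defect, and a defect forces both clocks to move.
By Lemma \ref{LEM:growth}, each clock then runs fast at some level.
The horizontal constraints of the picture are checked where the first clock is fast, and the vertical constraints where the second is fast.

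Fix a tile set $\mc T$, and identify the symbols of $\Sigma\cup\{\#\}$ with distinct binary words of some length $t$.
Choose integers $r$ and $e\geq 1+2r+2t$ such that
\[
q:=2e+5\ \text{ is not divisible by } 3,\qquad D:=2^r\geq 16q.
\]
This is possible for large $r$, taking $e$ to be $1+2r+2t$ or $2+2r+2t$.
Then choose a power $\ell=2w-1$ of $3$ such that
\[
\ell\equiv 1 \pmod q,\qquad \nu:=\left\lfloor\frac{\ell}{4q}\right\rfloor\geq 3D.
\]
Let $\Gamma\colon\Z/D\Z\to\{0,1\}^r$ be the reflected Gray code.
It is a bijection, the words $\Gamma(\kappa)$ and $\Gamma(\kappa+1)$ always differ in exactly one bit, and the \emph{leading bit} of $\Gamma(\kappa)$ is $0$ for $\kappa\in[0,D/2-1]$ and $1$ otherwise.

A \emph{cell} is a word $u\,0\,1^{e+3}\,0$ with $u\in\{0,1\}^e$, so that cells have length $q$.
A word or sequence is \emph{framed} if it is a subword of a concatenation of cells.
In a framed sequence, $1^{e+3}$ occurs only in the displayed position and $0^{e+3}$ does not occur.
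Hence,
\begin{equation}\label{EQ:frame}
\parbox{0.8\textwidth}{a framed word of length at least $2q$ has a unique division into cells, and its complement is not framed.}
\end{equation}
The \emph{type} of a letter is its position in its cell, counted from $0$ and regarded modulo $q$.
We assign the types in $[0,e-1]$ as follows, ignoring any that are left over.
\begin{itemize}
\item Type $0$ holds the \emph{background bit}.
\item Two groups of $r$ types hold the \emph{clocks} $\cH$ and $\cV$. The \emph{value} of a clock in a cell is the element $\kappa\in\Z/D\Z$ for which these bits spell $\Gamma(\kappa)$.
\item There are $t$ disjoint pairs of adjacent types $(\theta,\theta+1)$, with $\theta$ in a set $\Theta$. The bits of types $\theta\in\Theta$ spell the \emph{lower symbol} of the cell, and those of types $\theta+1$ spell the \emph{upper symbol}.
\end{itemize}
Two consecutive cells thus spell a $2\times 2$ array, with one column coming from each cell.

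A \emph{block} consists of $\nu$ consecutive cells.
It is \emph{flagged} if the background bits of its first five cells do not form a regular word.
A clock is \emph{slow} on a block if its values there are constant or have the form $\kappa,\ldots,\kappa,\kappa+1,\ldots,\kappa+1$.
It is \emph{fast} on a block if its leading bit is not constant on any $D$ consecutive cells of the block.
Since $\nu-1\geq 2D$, a clock cannot be both slow and fast on one block, nor slow on one and fast on the other of two blocks that overlap in $\nu-1$ cells.

\begin{definition}\label{DEF:good}
A block is \emph{good} if the following conditions hold.
\begin{enumerate}
\item[(G1)] Each clock is slow or fast on the block.
\item[(G2)] If the block is flagged, then the leading bit of each clock takes both values on it.
\item[(G3)] If $\cH$ is fast, then any two consecutive cells of the block spell a tile of $\mc T$. If in addition the block is flagged, then one of these tiles is a corner.
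\item[(G4)] If $\cV$ is fast, then in each cell the bits of types $\theta$ and $\theta+1$ agree for all $\theta\in\Theta$.
\end{enumerate}
Let $\mc W_0$ be the set of framed words of length $w$ in which all blocks are good, and let $\mc W$ consist of these words and their complements.
\end{definition}

As $w>\nu q\geq 2q$, a framed sequence has all of its subwords of length $w$ in $\mc W$ if and only if all of its blocks are good.
This happens, for instance, when both clocks are constant and the background repeats the word $001$.
So $\mc W$ is non-empty, and it is then clearly admissible.
It can be computed from $\mc T$, and so Proposition \ref{PROP:decimation} follows from the next two lemmas.

\begin{lemma}\label{LEM:sound}
If $\mc W$ has a solution, then $\mc T$ admits a picture.
\end{lemma}
\begin{proof}
Let $g$ be a solution with a period $p$ coprime to $3$.
Consecutive subwords of length $w$ overlap in at least $2q$ letters.
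By \eqref{EQ:frame}, either $g$ or its complement is framed, with a unique division into cells.
After complementing and shifting if necessary, we may assume that $g$ is framed and that $g(i)$ has type $i$.
The uniqueness also shows that $q$ divides $p$.
Since $\ell\equiv1\pmod q$, the letter $g(i+j\ell^k)$ has type $i+j$.
So every row is framed, its letters have the same types as they have in $g$, and all of its blocks are good.

For a type $\theta$, put $f_\theta(m)=g(qm+\theta)$.
This sequence has the period $p/q$, which is coprime to $3$.
The bits of type $\theta$ in the successive cells of a row of level $k$ of $g$ form a row of level $k$ of $f_\theta$.
Taking $\theta=0$, Lemma \ref{LEM:background}(1) shows that every row of $g$ contains a flagged block.

Now consider one of the clocks, and let $\theta$ be the type of its leading bit.
By (G2), the sequence $f_\theta$ is not constant.
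By (G1) and the remark on overlapping blocks, at each level the clock is either slow on all blocks or fast on all blocks.
At a level where it is slow, its value only ever changes by $+1$, and successive changes are at least $\nu-1$ cells apart.
The leading bit changes once in every $D/2$ changes of value.
So every maximal constant subword of a row of $f_\theta$ of this level has length at least
\[
(\nu-1)\frac D2\geq \frac{\ell}{8q}\cdot 8q=\ell .
\]
By Lemma \ref{LEM:growth}, this cannot happen at all levels.
Hence each clock is fast at some level.

For any $k$, the sequence $i\mapsto g(\ell^k i)$ is again a solution with the same types.
We may therefore assume that $\cH$ is fast at level $0$.
Applying the previous paragraph to this solution, let $k$ be a level at which $\cV$ is fast, and put $c=(\ell^k-1)/q$.
Let $A_m$ and $B_m$ be the upper and lower symbols of the cell of $g$ which starts at $qm$.
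For $\theta\in\Theta$, condition (G4) at level $k$ gives
\[
g(qm+\theta)=g(qm+\theta+\ell^k)=g(q(m+c)+\theta+1).
\]
That is, $B_m=A_{m+c}$ for all $m$.
Define $F(x,y)=A_{x+cy}$, which is periodic in both coordinates.
Its tile at $(x,y)$ is
\[
\begin{pmatrix}A_m&A_{m+1}\\ B_m&B_{m+1}\end{pmatrix},\qquad m=x+cy.
\]
By (G3) at level $0$, all of these tiles belong to $\mc T$ and one of them is a corner.
The result follows from Lemma \ref{LEM:rectangle}.
\end{proof}

\begin{lemma}\label{LEM:complete}
If $\mc T$ admits a picture, then $\mc W$ has a solution.
\end{lemma}
\begin{proof}
Let $\phi\colon[1,R]\times[1,S]\to\Sigma$ be admitted.
Choose $k_0\geq1$ and then $n>k_0$ such that
\[
c:=\frac{\ell^{k_0}-1}{q}>R+1,\qquad P:=\ell^n-1>(S+2)cq.
\]
Note that $q$ divides $P$.
We define a framed sequence $g$, in which $g(i)$ has type $i$, by specifying its data.
Unused bits are set to $0$.

\emph{The picture.}
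For $m\in\Z/(P/q)\Z$, put $A_m=\phi(x,y)$ if $m=x+cy$ with $(x,y)\in[1,R]\times[1,S]$, and $A_m=\#$ otherwise.
The cell starting at $qm$ has upper symbol $A_m$ and lower symbol $A_{m+c}$.
The map $(x,y)\mapsto x+cy$ is injective modulo $P/q$ on $[0,R+1]\times[0,S+1]$.
So any two consecutive cells of $g$ spell either a tile of $\phi$, extended by blanks, or the blank tile.
The cells starting at $0$ and $q$ spell a corner.

\emph{The background.}
Put $g(qm)=\mu(m)$, where $\mu$ is the sequence of period $P$ from Lemma \ref{LEM:background}(2).

\emph{The clocks.}
Let $K=D\lfloor\ell/D\rfloor$, so that $\ell/2\leq K\leq\ell$, and put $\kappa(i)=\lfloor Ki/P\rfloor \bmod D$.
As $D$ divides $K$, the map $\kappa$ has period $P$.
If $i$ has the $s$-th type belonging to $\cH$, let $g(i)$ be the $s$-th bit of $\Gamma(\kappa(\ell^{n-1}i))$.
For $\cV$, use $\Gamma(\kappa(\ell^{n-1-k_0}i))$ in the same way.

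The sequence $g$ has the period $qP$, which is coprime to $3$, and all of its bits except the background bits have period $P$.
Its rows are framed because $\ell\equiv 1\pmod q$.
It remains to check that every block of a row of level $k$ is good.

Fix a clock.
Let $k'\in[0,n-1]$ be congruent modulo $n$ to $k+n-1$ in the case of $\cH$, and to $k+n-1-k_0$ in the case of $\cV$.
Since $\ell^n\equiv1\pmod P$, there is a real number $\xi$ such that the $j$-th letter of the row, whenever it belongs to this clock, is the appropriate bit of
\[
\Gamma(\lfloor\xi+j\eta\rfloor),\qquad\text{where } \eta=K\ell^{k'}/P.
\]
Suppose first that $k'\leq n-2$.
Then $\eta\leq2/\ell$.
A block has at most $\ell/4$ letters, so $\xi+j\eta$ increases by at most $1/2$ across it and passes at most one integer.
Only one bit of the Gray code changes when it does, and so the clock is slow.
Suppose instead that $k'=n-1$.
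Then $1/2\leq\eta\leq2$.
From one leading bit to the next, $\xi+j\eta$ increases by at least $q/2$ and at most $2q<D/2$.
Over $D$ consecutive cells it increases by at least $D/2$, in steps too small to skip an interval of length $D/2$.
So the leading bit changes, and the clock is fast.
This proves (G1).
It also shows that $\cH$ is fast exactly when $k\equiv0\pmod n$, and that $\cV$ is fast exactly when $k\equiv k_0\pmod n$.

The background bits of the row are $\mu(m+j\ell^k)$, $j\in\Z$, for some $m$.
By Lemma \ref{LEM:background}(2), these equal $\mu(m'+j)$, where $\ell^km'\equiv m\pmod P$.
By the same lemma, in a flagged block one of the second to fifth cells starts at a position of $g$ which is divisible by $qP$.
At the first letter of this cell, $\xi+j\eta$ is a multiple of $D$.
A slow clock therefore has value $0$ in this cell and value $D-1$ in the preceding one.
The leading bit of a fast clock takes both values in any case.
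This proves (G2).

If $k\equiv0\pmod n$, then $\ell^k\equiv1\pmod P$, so the upper and lower symbols appear in the row in the same order as in $g$.
Consecutive cells thus spell tiles of $\mc T$.
In a flagged block, the cell found above and its successor spell a corner.
This proves (G3).
Finally, if $k\equiv k_0\pmod n$, then $\ell^k\equiv qc+1\pmod P$.
For $\theta\in\Theta$, we have
\[
g(qm+\theta+\ell^k)=g(q(m+c)+\theta+1)=g(qm+\theta),
\]
because both of the last two letters are the same bit of $A_{m+c}$.
This proves (G4).
\end{proof}

\begin{remark}
A word of length $w$ contains far fewer than $\ell$ cells.
It is therefore not possible to forbid directly the short constant subwords that appear in Lemma \ref{LEM:growth}.
The purpose of the remaining bits of a clock is to enforce this long-range condition by local rules.
\end{remark}

\section{Random substitution subshifts}\label{SEC:rs}

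We follow the conventions of \cite{GRS,RS}.
Probabilities play no part in what follows, so we omit them.

\begin{definition}
A \emph{random substitution} on a finite alphabet $\mc A$ assigns to each letter $a$ a finite non-empty set $\vartheta(a)$ of non-empty words, called \emph{inflation words}.
It acts on words by concatenation of sets and on sets of words by taking unions, which defines the powers $\vartheta^k$.
A word is \emph{legal} if it is a subword of an element of $\vartheta^k(a)$ for some $k\geq0$ and $a\in\mc A$.
The \emph{RS-subshift} $X_\vartheta\subseteq\mc A^{\Z}$ consists of the sequences all of whose subwords are legal.
We call $\vartheta$ \emph{primitive} if there is a $k\geq1$ such that, for all $a,b\in\mc A$, the letter $b$ occurs in some element of $\vartheta^k(a)$.
\end{definition}

\begin{definition}
We call $\vartheta$ \emph{compatible} if, for all $a,b\in\mc A$, the number of occurrences of $b$ is the same in all elements of $\vartheta(a)$.
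These numbers $M_{ba}$ form the \emph{substitution matrix} $M$.
We say that $\vartheta$ has \emph{constant length} $\ell\geq2$ if all inflation words have length $\ell$.
Such a substitution has \emph{disjoint images} if $\vartheta(a)\cap\vartheta(b)=\varnothing$ whenever $a\neq b$.
\end{definition}

We need two facts from \cite{RS}, which are also recorded in \cite{GRS}.

\begin{prop}\label{PROP:known}
Let $\vartheta$ be a random substitution.
\begin{itemize}
\item Every $x\in X_\vartheta$ is, up to a shift, a concatenation $\cdots u_{-1}u_0u_1\cdots$ with $u_j\in\vartheta(x'_j)$ for some $x'\in X_\vartheta$.
\item If $\vartheta$ is primitive and $X_\vartheta$ contains a periodic point, then periodic points are dense in $X_\vartheta$.
\end{itemize}
\end{prop}

Preimages of periodic points are also the main tool in \cite{R}.
The following formulation is convenient for us.

\begin{definition}
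Let $\vartheta$ have constant length $\ell$ and let $p$ be coprime to $\ell$.
A \emph{tower of period} $p$ is a sequence $x^{(0)},x^{(1)},\ldots$ of elements of $\mc A^{\Z}$, each having $p$ as a period, such that
\[
x^{(k)}_{\ell j}\cdots x^{(k)}_{\ell j+\ell-1}\in\vartheta\big(x^{(k+1)}_j\big)\qquad\text{for all } k\geq0,\ j\in\Z.
\]
\end{definition}

\begin{lemma}\label{LEM:tower}
Let $\vartheta$ have constant length $\ell$ and disjoint images.
\begin{enumerate}
\item In a tower, every subword of $x^{(k)}$ of length $\ell^n$ belongs to $\vartheta^n(a)$ for some letter $a$. In particular, $x^{(0)}$ is a periodic point of $X_\vartheta$.
\item If $X_\vartheta$ contains a point of period $p$, then there is a tower whose period divides $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The subword of $x^{(k)}$ of length $\ell^n$ starting at $\ell^nj$ belongs to $\vartheta^n(x_j^{(k+n)})$.
The positions $\ell^nj$ cover all residues modulo the period, which proves (1).

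For (2), repeated use of Proposition \ref{PROP:known} gives points $x^{(k)}\in X_\vartheta$ and integers $r_k$, where $x^{(0)}$ is the given point and the subword of $x^{(k)}$ of length $\ell$ starting at $\ell j+r_k$ belongs to $\vartheta(x_j^{(k+1)})$.
As the images are disjoint, this subword determines $x^{(k+1)}_j$.
So if $p_k$ is a period of $x^{(k)}$, then $p_{k+1}=p_k/\gcd(p_k,\ell)$ is a period of $x^{(k+1)}$.
Starting from $p_0=p$, these numbers eventually take a constant value $p'$, which is coprime to $\ell$.
Discard the earlier terms and renumber.
Put $s_0=0$, and choose $s_{k+1}$ with $\ell s_{k+1}+r_k\equiv s_k\pmod{p'}$.
The sequences $(x^{(k)}_{j+s_k})_{j\in\Z}$ form a tower.
\end{proof}

\begin{remark}\label{REM:fixed}
There are only finitely many sequences with a given period $p$.
A tower of period $p$ is an infinite path in a finite graph whose vertices are these sequences, so its existence can be decided.
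\end{remark}

\section{Main result}\label{SEC:main}

Let $G$ be the labelled directed graph
\[
-1\ \underset{b}{\overset{a}{\rightleftarrows}}\ 0\ \underset{b}{\overset{a}{\rightleftarrows}}\ 1 ,
\]
in which $a$ labels a step up and $b$ labels a step down.
There are two simple cycles rooted at $0$, and we write $\pi(0)=ab$ and $\pi(1)=ba$ for their labels.
Extending $\pi$ by concatenation, binary words correspond to cycles rooted at $0$.
Our strategy is to replace each edge by a path with the same endpoints, obtained by inserting at the vertex $0$ a cycle which is selected by $\mc W$.

\begin{definition}\label{DEF:substitution}
Let $\mc W\subseteq\{0,1\}^w$ be admissible and let $\ell=2w-1$.
For each $u\in\mc W$, form the two words of length $\ell$ given by deleting the last letter or the first letter of $\pi(u)$.
Each of these words contains one letter $w$ times and the other $w-1$ times.
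Let $\vartheta_{\mc W}(a)$ be the set of all such words in which $a$ is the more frequent letter, and let $\vartheta_{\mc W}(b)$ be the set of those in which $b$ is.
\end{definition}

Deleting the last letter gives a cycle followed by an edge leaving $0$, and deleting the first gives an edge entering $0$ followed by a cycle.
In both cases, the word is an image of the label of that edge.
Since $\mc W$ is non-empty and closed under complements, both images are non-empty.
So $\vartheta_{\mc W}$ is a random substitution.
It is primitive and compatible, it has constant length $\ell$ and disjoint images, and its substitution matrix is
\begin{equation}\label{EQ:matrix}
M=\begin{pmatrix}w&w-1\\ w-1&w\end{pmatrix}.
\end{equation}

\begin{remark}
Each label occurs on two edges of $G$, and the substitution cannot distinguish between them.
As is observed in \cite{GRS} for sofic shifts, inserting cycles can then create words which label no path in the graph.
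This does no harm here, because we will see that the sequences in a tower always do label paths.
\end{remark}

\begin{prop}\label{PROP:equivalence}
Let $\mc W$ be admissible and let $\vartheta=\vartheta_{\mc W}$.
Then $X_\vartheta$ contains a periodic point if and only if $\mc W$ has a solution.
\end{prop}
\begin{proof}
We describe a bi-infinite path in $G$ by its sequence of vertices $h\colon\Z\to\{-1,0,1\}$.
The $j$-th letter of its label is $a$ if $h(j+1)-h(j)=1$, and $b$ otherwise.

Suppose that $g$ is a solution with a period $p$ coprime to $\ell$.
Define $h_0(2m)=0$ and $h_0(2m+1)=(-1)^{g(m)}$, and put $h_k(j)=h_0(\ell^kj)$.
As $\ell$ is odd, each $h_k$ is a path in $G$ of period $2p$, and its non-zero vertices encode a row of level $k$ of $g$.
Let $x^{(k)}$ be its label.
Then every subword of $x^{(k)}$ of length $\ell$ is an inflation word.
In the one starting at $\ell j$, the number of letters $a$ minus the number of letters $b$ is
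\begin{equation}\label{EQ:rise}
h_k(\ell j+\ell)-h_k(\ell j)=h_{k+1}(j+1)-h_{k+1}(j).
\end{equation}
So this subword belongs to $\vartheta(x_j^{(k+1)})$.
We have found a tower, and Lemma \ref{LEM:tower}(1) gives a periodic point.

Conversely, suppose that $X_\vartheta$ has a periodic point.
By Lemma \ref{LEM:tower}, there is a tower of some period $p$, and every subword of length $\ell$ of each $x^{(k)}$ is an inflation word.
For $u\in\mc W$, the prefix and the suffix of $u$ of length $w-1$ are both non-constant.
Hence every subword of $\pi(u)$ of length $\ell-1$ contains $aa$ or $bb$.
A word containing $aa$ or $bb$ labels at most one path in $G$, and such a path visits all three vertices.
So the paths labelled by consecutive subwords of $x^{(k)}$ of length $\ell$ agree where they overlap.
It follows that $x^{(k)}$ labels a unique bi-infinite path $h_k$, which visits all three vertices and, by uniqueness, has period $p$.

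The definition of $\vartheta$ now gives \eqref{EQ:rise}, so $h_{k+1}(j)-h_k(\ell j)$ does not depend on $j$.
Since $\ell$ is coprime to $p$, the sequence $(h_k(\ell j))_j$ takes all three values $-1,0,1$, as does $h_{k+1}$.
The difference is therefore zero, and $h_k(j)=h_0(\ell^kj)$ for all $k$ and $j$.

Let $\epsilon\in\{0,1\}$ be the parity of the positions at which $h_0$ is non-zero, and define $g$ by $h_0(2m+\epsilon)=(-1)^{g(m)}$.
Then $g$ has period $p$, and the non-zero vertices of $h_k$ encode a row of level $k$ of $g$.
Consider $\ell$ consecutive steps of $h_k$ which start at the vertex $0$.
Their label is an inflation word whose unique path starts at $0$, so it is obtained by deleting the last letter of $\pi(u)$ for some $u\in\mc W$.
The $w$ non-zero vertices visited during these steps encode $u$.
Hence all subwords of length $w$ of this row belong to $\mc W$.
The other rows of level $k$ are shifts of it, and so $g$ is a solution.
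\end{proof}

\begin{example}
Let $w=3$ and $\mc W=\{010,101\}$.
We have $\pi(010)=abbaab$ and $\pi(101)=baabba$, so
\[
\vartheta_{\mc W}\colon a\mapsto\{abbaa,\ aabba\},\quad b\mapsto\{bbaab,\ baabb\}.
\]
The alternating sequence $(01)^\infty$ is a solution, since each of its rows is again alternating.
It corresponds to the path which repeats $0,1,0,-1$, whose label is $(abba)^\infty$.
Indeed,
\[
(abba)^5=abbaa\ bbaab\ baabb\ aabba\in\vartheta_{\mc W}(abba),
\]
and by iterating this relation we see that all powers of $abba$ are legal.
\end{example}

\begin{theorem}\label{THM:main}
There is no algorithm which decides, for a given primitive random substitution $\vartheta$, whether $X_\vartheta$ contains a periodic point.
This remains true when $\vartheta$ is required to be defined on two letters, to be compatible, and to have constant length and disjoint images.
\end{theorem}
\begin{proof}
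Given a tile set $\mc T$, compute the admissible set $\mc W$ of Proposition \ref{PROP:decimation}, and from it the substitution $\vartheta_{\mc W}$.
This substitution has all of the listed properties.
By Propositions \ref{PROP:decimation} and \ref{PROP:equivalence}, its subshift contains a periodic point if and only if $\mc T$ admits a picture.
The result now follows from Theorem \ref{THM:pictures}.
\end{proof}

By Proposition \ref{PROP:known}, it is equally undecidable whether the periodic points of a primitive RS-subshift are dense.
The theorem also limits what can be achieved by enumerating periodic points.

\begin{coro}
There is no computable function $\beta$ with the following property: whenever $\vartheta$ is a primitive compatible random substitution of constant length $\ell$ with disjoint images on two letters, and $X_\vartheta$ has a periodic point, it has one of period at most $\beta(\ell)$.
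\end{coro}
\begin{proof}
By Lemma \ref{LEM:tower} and Remark \ref{REM:fixed}, we could otherwise decide the problem in Theorem \ref{THM:main} by searching for towers of period at most $\beta(\ell)$.
\end{proof}

There are only finitely many random substitutions of a given constant length on a given alphabet, so one of these two parameters has to be unbounded.
Theorem \ref{THM:main} fixes the alphabet.
If compatibility is not required, we can fix the length instead.

\begin{coro}\label{COR:three}
The existence of periodic points is undecidable for primitive random substitutions of constant length $3$ with disjoint images.
\end{coro}
\begin{proof}
Let $\vartheta=\vartheta_{\mc W}$ be as in the proof of Theorem \ref{THM:main}, with length $\ell=3^s$.
For $0\leq j<s$ and $u\in\{a,b\}^{3^j}$, introduce a letter $[u]$ of \emph{rank} $j$, and add one further letter $Z$.
Write $u_1,u_2,u_3$ for the three thirds of a word $u$.
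We define a random substitution $\psi$ by the following rules.
\begin{itemize}
\item If $[u]$ has positive rank, then $[u_1][u_2][u_3]\in\psi([u])$.
\item If $[v]$ has rank $0$ and $u\in\vartheta(v)$, then $[u_1][u_2][u_3]\in\psi([v])$.
\item For all letters $y\neq Z$ and all letters $z$, we have $Zzy\in\psi(z)$.
\end{itemize}
The images are disjoint, and the last rule makes $\psi$ primitive.

No inflation word ends in $Z$.
By Lemma \ref{LEM:tower}(1), the letter $Z$ therefore never occurs in a tower for $\psi$, and so only the first two rules are used there.
Any three consecutive letters then have the same rank, so each sequence in the tower has a single rank.
This rank increases by one modulo $s$ from each sequence to the next, and the sequences of rank $0$ form a tower for $\vartheta$.
Conversely, grouping the letters of a tower for $\vartheta$ into words of length $3^j$ gives a tower for $\psi$.
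By Lemma \ref{LEM:tower}, $X_\psi$ has a periodic point if and only if $X_\vartheta$ does.
\end{proof}

\section{Eigenvalues}\label{SEC:eigenvalues}

The matrix \eqref{EQ:matrix} has eigenvalues $\ell$ and $1$.
The purpose of this section is to show, by an elementary argument, that an eigenvalue of this kind is unavoidable.
The criterion below is in the spirit of the necessary conditions in \cite{R}.

\begin{prop}\label{PROP:unity}
Let $\vartheta$ be a primitive compatible random substitution of constant length with disjoint images, on an alphabet of at least two letters.
If $X_\vartheta$ contains a periodic point, then some eigenvalue of the substitution matrix $M$ is a root of unity.
\end{prop}
\begin{proof}
Let $x$ be the first sequence of a tower of period $p$, and write $\mathbf e_a$ for the unit vector corresponding to a letter $a$.
By Lemma \ref{LEM:tower}(1), the letter counts of any subword of $x$ of length $\ell^k$ are given by $M^k\mathbf e_a$ for some letter $a$.
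As $M^k$ is positive for large $k$, the sequence $x$ is not constant.
Since $\ell^k$ is coprime to $p$, it is not a period of $x$, so there is an $i$ with $x_{i+\ell^k}\neq x_i$.
Comparing the subwords of length $\ell^k$ which start at $i$ and at $i+1$, we find letters $a,b$ with
\[
M^k(\mathbf e_b-\mathbf e_a)=\mathbf e_{x_{i+\ell^k}}-\mathbf e_{x_i}\neq0 .
\]
There are only finitely many possibilities for the four letters in this equation.
So $M^kv=M^{k'}v\neq0$ for some vector $v$ and some $k<k'$.
Hence $1$ is an eigenvalue of $M^{k'-k}$.
\end{proof}

On two letters, a compatible random substitution of constant length $\ell$ has eigenvalues $\ell$ and $\lambda=M_{aa}-M_{ab}$.
In particular, $\lambda$ is an integer, and we can treat all of its values.

\begin{theorem}
Consider the primitive compatible random substitutions $\vartheta$ of constant length on $\{a,b\}$ with second eigenvalue $\lambda$.
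\begin{enumerate}
\item If $|\lambda|\geq2$, then $X_\vartheta$ has no periodic points.
\item If $\lambda=0$, then $X_\vartheta$ has a periodic point if and only if $\vartheta(a)\cap\vartheta(b)\neq\varnothing$.
\item For each of the values $\lambda=1$ and $\lambda=-1$, it is undecidable whether $X_\vartheta$ has a periodic point.
\end{enumerate}
\end{theorem}
\begin{proof}
If $u\in\vartheta(a)\cap\vartheta(b)$, then $\lambda=0$.
In that case, $u^{\ell^k}\in\vartheta^{k+1}(a)$ for all $k$, and so $u^\infty\in X_\vartheta$.
Otherwise the images are disjoint, and Proposition \ref{PROP:unity} rules out periodic points unless $\lambda=\pm1$.
This proves (1) and (2).

The substitutions $\vartheta=\vartheta_{\mc W}$ in the proof of Theorem \ref{THM:main} have $\lambda=1$.
Let $E$ be the map which exchanges $a$ and $b$.
Since $\mc W$ is closed under complements, $\vartheta$ commutes with $E$.
So $(\vartheta\circ E)^k=\vartheta^k\circ E^k$, and the substitution $\vartheta\circ E$ has the same legal words as $\vartheta$.
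It is primitive and compatible with $\lambda=-1$, which completes the proof of (3).
\end{proof}

Proposition \ref{PROP:unity} relies on both constant length and disjoint images.
We do not know whether its hypothesis on eigenvalues is enough to restore decidability without them.

\begin{question}
Is the existence of periodic points decidable for primitive compatible random substitutions whose substitution matrix has no eigenvalue of modulus one?
\end{question}

The substitutions in Corollary \ref{COR:three} are not compatible, which leaves one more natural case.

\begin{question}
Is there a fixed $\ell$ for which the existence of periodic points is undecidable among primitive compatible random substitutions of constant length $\ell$?
\end{question}

\end{document}
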